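\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nd}[1]{\|#1\|_{\Z}}

\begin{document}

\title{Two-way quantum automata: Schur functions, unary languages and Diophantine tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which unary languages are recognized with bounded error by the two-way finite automata with quantum and classical states of Ambainis and Watrous. Such an automaton is a nearest neighbour quantum Markov chain on its tape, and its behaviour is encoded by first-return Schur functions. By iterating these functions we prove that its acceptance probability on unary inputs is a quotient of two linear recurrence sequences, which leads to an exact description of the recognizable languages. It was an open problem whether any of them is nonregular. We show that the Fibonacci numbers are recognized in expected time $O(n^2)$, and so is a unary language of every Turing degree. On the other hand, every recognizable unary language differs from a regular one by a set of density zero, and the squares, the primes and the powers of two are not recognizable, whatever the amplitudes and the running time. We also recognize $\{a^nb^{2^n}\}$ in polynomial time, which answers a question of Ambainis and Watrous for two-sided bounded error.
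\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with two-way finite automata with quantum and classical states (2QCFAs), that is, classical two-way automata equipped with a quantum register of fixed size. Ambainis and Watrous \cite{AW} introduced them and showed that they recognize palindromes with bounded error, and $\{a^nb^n\}$ in polynomial expected time. Two-way probabilistic automata can do neither. We refer to \cite{AY} for a survey, and to \cite{Rem,Say} for later work on running times.

Over a one-letter alphabet, two-way probabilistic automata with bounded error recognize only regular languages, however long they run \cite{Kan}. Whether the same is true of 2QCFAs is an open problem, stated for instance by Yakary{\i}lmaz \cite{Yak}. The known quantum constructions relax the question. Without a bound on the error, one qubit defines uncountably many unary languages, see \cite{SYintro}. With bounded error, nonregular unary languages have been obtained by adding an unbounded counter \cite{Yak,DY}. Languages of every Turing degree are recognized in polynomial time, but over a larger alphabet \cite{SYmagic}. In the negative direction, Remscrim \cite{Rem} bounds the running time from below, but this does not show any language to be unrecognizable.

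Our approach comes from the recurrence theory of quantum Markov chains. First returns in a unitary evolution are encoded by a Schur function \cite{GVWW}. This was extended to operators on Banach spaces in \cite{GV}, and to quantum Markov chains by Gr\"unbaum, Lardizabal and Vel\'azquez \cite{GLV}. The latter work splits the Schur function of a site into contributions of the subsystems which meet there. For nearest neighbour chains, this expresses the Schur function of an end site in terms of that of the chain with this site removed. On a unary tape all these steps, except at the two ends, are given by the same map. We linearize this map and control the limit at the boundary of the unit disk. The outcome is that the acceptance probability is a quotient of linear recurrence sequences (Theorem~\ref{thm:quot}), and a characterization of the unary languages of 2QCFAs (Theorem~\ref{thm:char}).

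The characterization shows where to look for a nonregular language: a polynomial term of a recurrence sequence has to compete with an oscillating one, and some arithmetic reason must prevent ties. The golden ratio provides such a reason. We prove that two qubits recognize the Fibonacci numbers in quadratic expected time, and obtain in the same way unary languages of every Turing degree (Theorem~\ref{thm:fib}). This solves the problem above. The characterization also shows that nonregular behaviour is always confined to a thin set, defined by a Diophantine condition (Theorem~\ref{thm:rigid}). This rules out the squares and the primes, while a rescaling argument rules out the powers of any integer (Theorem~\ref{thm:powers}).

Ambainis and Watrous asked whether $\{a^nb^{2^n}\}$ can be recognized in polynomial time \cite[Sect.~5]{AW}. Exponential time follows from the restart technique of \cite{YS}. As a further application of Diophantine tests, we show that polynomial time suffices if two-sided bounded error is allowed (Theorem~\ref{thm:power}).

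Several ingredients are borrowed. The use of an irrational rotation together with a random walk on the tape is from \cite{AW}, and the simulation of matrix products by restarting sweeps is from \cite{YS}. Linearizing a matrix Riccati recursion by means of minors is classical. So is the passage to a torus in sign problems for recurrence sequences, see \cite{BG}, and equidistribution was used against one-way automata in \cite{Tur,HMY}. As in \cite{AW}, our automata use transcendental amplitudes. We do not decide whether algebraic amplitudes can give a nonregular unary language (see Remark~\ref{rem:alg}).

The remainder of this introduction fixes the notation. Section~\ref{sec:schur} obtains the acceptance probabilities from Schur functions and characterizes the unary languages. Nonregular ones are constructed in Section~\ref{sec:nonreg}, and their limitations are the subject of Section~\ref{sec:rigid}. The language $\{a^nb^{2^n}\}$ is treated in Section~\ref{sec:power}.

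\subsection{Preliminaries: 2QCFAs, Schur functions and recurrence sequences}

A {\bf 2QCFA} has finitely many classical states, a finite-dimensional quantum register and a read-only tape containing the input between end-markers $\vdash$ and $\dashv$. The head starts on $\vdash$. At each step, the classical state and the scanned symbol select a quantum operation with finitely many outcomes. The outcome determines the next classical state, which may be accepting or rejecting, and a move of the head by $-1$, $0$ or $1$. Allowing only unitaries and projective measurements gives the same power \cite[Sect.~2]{AW}. The amplitudes are arbitrary complex numbers.

We write $\N=\{1,2,\dots\}$ and identify unary languages with subsets of $\N$, so that the regular ones are the eventually periodic sets. Let $p(n)$ be the probability of accepting $a^n$. The automaton {\bf recognizes $L$ with bounded error} if, for some $\epsilon<1/2$, we have $p(n)\ge1-\epsilon$ for $n\in L$ and $p(n)\le\epsilon$ for $n\notin L$. We call such an $L$ {\bf recognizable}. Halting is not required, although all the automata that we construct halt with probability one. Finitely many inputs can always be treated separately by the classical states.

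Let $\mathcal H$ be the tensor product of the quantum register with a space having one basis vector for each classical state. While the head scans $a$, the non-halting transitions which move left, stay and move right define completely positive maps $\mathcal A$, $\mathcal B$, $\mathcal C$ on the operators on $\mathcal H$. Subscripts will indicate the corresponding maps at the end-markers. On input $a^n$ the evolution is
\[
\mathcal E=\begin{bmatrix}
\mathcal B_\vdash&\mathcal A\\
\mathcal C_\vdash&\mathcal B&\ddots\\
&\mathcal C&\ddots&\mathcal A\\
&&\ddots&\mathcal B&\mathcal A_\dashv\\
&&&\mathcal C&\mathcal B_\dashv
\end{bmatrix},
\]
acting on the sites $0,\dots,n+1$. This is a nearest neighbour quantum Markov chain in the sense of \cite{Gud,GLV}, which loses trace when the automaton halts. We regard the blocks as real matrices, acting on self-adjoint operators. Since $\mathcal E$ is positive and trace non-increasing, it is power bounded. Hence $I-z\mathcal E$ is invertible for $|z|<1$, and the same holds for the truncations of $\mathcal E$ to intervals of sites.

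If $\mathbb P$ projects onto a site and $\mathbb Q=I-\mathbb P$, the {\bf Schur function} of this site is the generating function of first returns, $f(z)=\mathbb P\mathcal E(I-z\mathbb Q\mathcal E)^{-1}\mathbb P$. It satisfies the renewal equation \cite{GV,GLV}
\begin{equation}\label{eq:renewal}
\mathbb P(I-z\mathcal E)^{-1}\mathbb P=(I-zf(z))^{-1},\qquad |z|<1.
\end{equation}

A {\bf recurrence sequence} is a scalar or vector sequence annihilated by a nonzero polynomial in the shift $S$. Zero roots are allowed. Scalar recurrence sequences are closed under sums, termwise products, interlacing and changes of finitely many terms. The Skolem--Mahler--Lech theorem states that their zero sets are eventually periodic. It also states that the zero set is finite if the sequence is not eventually zero and no quotient of two distinct nonzero roots is a root of unity. See \cite{EPSW} for these facts.

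We put $e(x)=e^{2\pi ix}$ and $\T^d=\R^d/\Z^d$, and denote by $\nd{x}$ the distance from $x$ to $\Z$. A {\bf frequency vector} is a $\theta\in\R^d$, $d\ge0$, such that $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$. A sequence {\bf has frequency $\theta$} if it is a finite sum
\begin{equation}\label{eq:freq}
y(n)=\sum_{\rho>0,\ m\ge0}\rho^n\,n^m\,Y_{\rho,m}(n\theta),
\end{equation}
where the $Y_{\rho,m}$ are trigonometric polynomials on $\T^d$. We will use the following three facts.

\begin{itemize}
\item[(F1)] The group generated by unimodular numbers $\zeta_1,\dots,\zeta_\nu$ is the direct product of a finite group, of some order $q$, and a free abelian group with basis $e(\theta_1),\dots,e(\theta_d)$. Then $\theta$ is a frequency vector, and we say that $(q,\theta)$ is {\bf adapted} to $\zeta$. A recurrence sequence whose nonzero roots have their phases among the $\zeta_i$ agrees, for large $n$ in each residue class modulo $q$, with a sequence of frequency $\theta$.
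\item[(F2)] A sequence of frequency $\theta$ either vanishes identically or has finitely many zeros. This is a case of the Skolem--Mahler--Lech theorem.
\item[(F3)] The points $n\theta$ are equidistributed in $\T^d$ when $n$ runs over the successive values of a nonconstant integer polynomial, in particular over a residue class (Weyl \cite{Weyl}), and when $n$ runs over the primes (Vinogradov \cite{Vin}).
\end{itemize}

\section{Acceptance probabilities and Schur functions}\label{sec:schur}

We may assume that the automaton accepts only at site $0$, by sending the head there first. Then acceptance is a return problem for this site. Let $\rho_0$ be the initial state, and let $\omega$ be the linear functional which gives the probability of accepting in one step from site $0$. If $f$ is the Schur function of site $0$, then \eqref{eq:renewal} and monotone convergence give
\begin{equation}\label{eq:pz}
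p(n)=\lim_{z\uparrow1}p(n,z),\qquad
p(n,z)=\sum_{t\ge0}z^t\,\omega(\mathbb P\mathcal E^t\rho_0)=\omega(G^{-1}\rho_0),\qquad G=I-zf(z).
\end{equation}

Let $f_k$ be the Schur function of the first site of the truncated tape $a^k\!\dashv$, and let $G_k=I-zf_k(z)$. The iteration of \cite[Sect.~5.1]{GLV} reads
\begin{equation}\label{eq:iter}
\begin{aligned}
G_0&=I-z\mathcal B_\dashv, &
G_1&=I-z\mathcal B-z^2\mathcal A_\dashv G_0^{-1}\mathcal C,\\
G_{k+1}&=I-z\mathcal B-z^2\mathcal AG_k^{-1}\mathcal C\quad(k\ge1),\qquad &
G&=I-z\mathcal B_\vdash-z^2\mathcal AG_n^{-1}\mathcal C_\vdash.
\end{aligned}
\end{equation}
Indeed, by \eqref{eq:renewal}, $G_k^{-1}$ is the first diagonal block of the inverse of a truncation of $I-z\mathcal E$, and \eqref{eq:iter} is the formula for block inversion. This also shows that all these matrices are invertible for $|z|<1$, with no assumption on the off-diagonal blocks.

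The iteration becomes linear in suitable projective coordinates. For a square matrix $G$, let $\mu(G)$ be the vector of all its minors, including the empty minor $1$.

\begin{lemma}\label{lem:minors}
Given square matrices $X,Y,Z$ of the same order, there is a matrix $M$ such that
\[
\det(G)\,\mu(X-YG^{-1}Z)=M\mu(G)
\]
for every invertible $G$ of that order.
\end{lemma}

\begin{proof}
For sets of rows and columns $U,V$ of equal size, Schur's determinant formula gives
\[
\det(G)\,\det(X-YG^{-1}Z)_{U,V}
=\det\left(\begin{bmatrix}G&0\\0&0\end{bmatrix}+\begin{bmatrix}0&Z_{\cdot,V}\\Y_{U,\cdot}&X_{U,V}\end{bmatrix}\right).
\]
The determinant of a sum is a signed sum of products of a minor of the first term and the complementary minor of the second. Thus the right-hand side is a linear form in $\mu(G)$.
\end{proof}

\begin{pro}\label{pro:ND}
There is an integer $\nu$ such that, for each $z\in(0,1)$, we have $p(n,z)=N_n(z)/D_n(z)$ for all $n\in\N$, where $D_n(z)\ne0$ and the real sequence $n\mapsto(N_n(z),D_n(z))$ is annihilated by a polynomial of degree $\nu$.
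\end{pro}

\begin{proof}
By \eqref{eq:iter} and Lemma~\ref{lem:minors}, $\mu(G)$ is a nonzero multiple of $M_\vdash M^{n-1}M_\dashv\,\mu(G_0)$, where the three matrices depend on $z$ but not on $n$. By Cramer's rule, $\omega(G^{-1}\rho_0)$ is a fixed linear form in $\mu(G)$ divided by the coordinate $\det G$. The characteristic polynomial of $M$ annihilates the resulting numerator and denominator.
\end{proof}

We cannot simply set $z=1$. The chain may have non-halting parts, and then numerator and denominator may both vanish, to an order which depends on $n$. The following compactness result handles this difficulty. It will be needed again in Subsect.~\ref{ssec:powers}.

\begin{lemma}\label{lem:limit}
For $j\in\N$, let $x_j\colon\N\to\R^2\setminus\{0\}$ be annihilated by $\prod_{i=1}^\nu(S-\rho_{ij}\zeta_{ij})$, where $\rho_{ij}\ge0$ and $|\zeta_{ij}|=1$. Suppose that $\zeta_{ij}\to\zeta_i$ as $j\to\infty$, and let $(q,\theta)$ be adapted to $\zeta$. Then, for every $r$, there are an $\R^2$-valued sequence $y$ of frequency $\theta$, positive numbers $w_j(n)$ and a subsequence of indices $j$ along which
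\[
\frac{x_j(n)}{w_j(n)}\longrightarrow y(n)\ne0\qquad\text{for all large } n\equiv r\pmod q.
\]
\end{lemma}

\begin{proof}
We pass to subsequences in $j$ without further mention. The sequence $\tilde x_j(k)=x_j(r+qk)$ is annihilated by $\prod_i(S-\lambda_{ij})$, where $\lambda_{ij}=(\rho_{ij}\zeta_{ij})^q$. We may assume that the set of $i$ with $\lambda_{ij}=0$ does not depend on $j$. We discard these roots by considering only $k\ge k_0$, for a fixed $k_0$. Some root remains, because $x_j$ never vanishes.

We may also assume that every ratio $|\lambda_{ij}/\lambda_{i'j}|$ converges in $[0,\infty]$. Put $i$ and $i'$ in the same class when the limit is finite and nonzero. For large $j$, different classes have no root in common. Hence $\tilde x_j=\sum_c\tilde x_{cj}$, where $\tilde x_{cj}$ is annihilated by the factors belonging to the class $c$. We may assume that each $\tilde x_{cj}$ is zero either for all $j$ or for none, and we omit the classes of the first kind.

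Fix one index $i$ in each class $c$, let $\sigma_{cj}=|\lambda_{ij}|$, and write
\[
\tilde x_{cj}(k)=w_{cj}(k)\,y_{cj}(k),\qquad w_{cj}(k)=\beta_{cj}\,\sigma_{cj}^k.
\]
Here $\beta_{cj}>0$ is chosen so that the largest norm among the first $|c|$ values of $y_{cj}$ is $1$. The sequence $y_{cj}$ satisfies a monic recurrence of order $|c|$, whose roots converge to nonzero numbers with phases $\zeta_i^q$, $i\in c$. We may therefore assume that $y_{cj}$ converges pointwise to a nonzero solution $y_c$ of the limiting recurrence. As a function of $n=r+qk$, the sequence $y_c$ has frequency $\theta$. By (F2), $y_c(k)\ne0$ for large $k$.

By a diagonal argument, we may assume that all the ratios $w_{cj}(k)/w_{c'j}(k)$ converge in $[0,\infty]$. If $c\ne c'$ then, after exchanging them if necessary, $\sigma_{cj}/\sigma_{c'j}\to0$. Consequently the limit of $w_{cj}(k)/w_{c'j}(k)$ is either $\infty$ for all $k$, or $0$ for all large $k$. Thus, for large $k$, the classes are totally ordered by the growth of their weights, and the order does not depend on $k$. For the top class $c$ we obtain $\tilde x_j(k)/w_{cj}(k)\to y_c(k)$ for all large $k$. These limits are real, so we can take for $y$ the real part of $y_c$.
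\end{proof}

We can now describe the acceptance probabilities.

\begin{theorem}\label{thm:quot}
For every 2QCFA there are non-negative recurrence sequences $u,v$ such that
\[
u_n+v_n>0,\qquad p(n)=\frac{u_n}{u_n+v_n},\qquad\forall n\in\N.
\]
\end{theorem}

\begin{proof}
Choose $z_j\uparrow1$ and put $x_j(n)=(N_n(z_j),D_n(z_j))$. Along a subsequence the phases of the $\nu$ roots converge, so Lemma~\ref{lem:limit} applies. Let $y=(y_1,y_2)$ be the limit on a residue class. From \eqref{eq:pz} and $N_n(z_j)=p(n,z_j)D_n(z_j)$ we get $y_1(n)=p(n)y_2(n)$ for large $n$ in the class. Since $y(n)\neq0$, this forces $y_2(n)\ne0$. On this class take
\[
u=y_1y_2=p\,y_2^2,\qquad v=y_2(y_2-y_1)=(1-p)\,y_2^2.
\]
It remains to interlace the residue classes and to correct finitely many terms.
\end{proof}

To state the characterization, consider the closed cones
\[
K_1=\{(u,v)\in\R^2:|u|\ge2|v|\},\qquad K_0=\{(u,v)\in\R^2:|v|\ge2|u|\},
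\]
which meet only at the origin. We say that a sequence $x$ {\bf separates $L$ at $n$} if $x(n)\ne0$, and $x(n)$ lies in $K_1$ or in $K_0$ according as $n\in L$ or $n\notin L$.

\begin{theorem}\label{thm:char}
A set $L\subset\N$ is recognizable iff some $\R^2$-valued recurrence sequence separates $L$ at every $n$.
\end{theorem}

\begin{proof}
Suppose that $L$ is recognized with error $\epsilon\in(0,1/2)$, and let $u,v$ be as in Theorem~\ref{thm:quot}. With $\gamma=(1-\epsilon)/\epsilon>1$, we have $u_n\ge\gamma v_n$ on $L$ and $v_n\ge\gamma u_n$ outside $L$. If $\gamma^k\ge2$, then $(u_n^k,v_n^k)$ separates $L$.

Conversely, write a separating sequence as $(u_n,v_n)^T=Y\Delta^n\xi$, with matrices $Y,\Delta$ and a unit vector $\xi$. Choose $c\ge\|Y\|,\|\Delta\|$. Following \cite{YS}, the automaton prepares $\xi$ and sweeps the tape. On each letter it performs a measurement having $\Delta/c$ as a Kraus operator, and it starts again if the other outcome occurs. On $\dashv$ it performs a measurement in which the two rows of $Y/c$ mean acceptance and rejection, while a third outcome means starting again. One sweep accepts with probability $c^{-2n-2}u_n^2$ and rejects with probability $c^{-2n-2}v_n^2$. Hence $p(n)=u_n^2/(u_n^2+v_n^2)$, and the error is at most $1/5$.
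\end{proof}

\begin{cor}\label{cor:onesided}
A unary language recognized by a 2QCFA with one-sided error is regular.
\end{cor}

\begin{proof}
The language is $\{n:p(n)=1\}$ or the complement of $\{n:p(n)=0\}$. These two sets are the zero sets of $v$ and $u$ in Theorem~\ref{thm:quot}, so they are eventually periodic.
\end{proof}

\section{Nonregular unary languages}\label{sec:nonreg}

The sequence $(1,\,n\sin\pi n\alpha)$ is a recurrence sequence. In view of Theorem~\ref{thm:char}, we should look for numbers $\alpha$ such that the values $n\nd{n\alpha}$ avoid an interval. The automaton in the proof of that theorem would need exponential time. A faster one is obtained by letting a random walk decide how many sweeps to perform.

\begin{pro}\label{pro:test}
Let $L\subset\N$, $\alpha\in\R$ and $0\le\gamma_1<\gamma_2$. Suppose that, for all large $n$,
\[
n\nd{n\alpha}\le\gamma_1\quad\text{if } n\in L,\qquad\qquad n\nd{n\alpha}\ge\gamma_2\quad\text{if } n\notin L.
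\]
Then, for every $\epsilon>0$, a 2QCFA with two qubits recognizes $L$ with error $\epsilon$ in expected time $O(n^2)$.
\end{pro}

\begin{proof}
The second qubit provides fair coins, by a Hadamard gate followed by a measurement. A trial starts with the first qubit in the state $|0\rangle$ and proceeds as follows.
\begin{enumerate}
\item Sweep the tape once, rotating the first qubit by the angle $\pi\alpha$ on each letter.
\item Move to site $1$ and perform a simple random walk until an end-marker is reached.
\item If it is $\vdash$, go back to (1). Otherwise measure the first qubit and end the trial.
\end{enumerate}
The walk reaches $\dashv$ first with probability $1/(n+1)$, and its expected duration is $n$. Thus the number $T$ of sweeps is geometric with mean $n+1$, and
\[
g(z):=\mathbb E\,z^T=\frac{z}{n+1-nz}.
\]
By Wald's identity, a trial takes expected time $O(n^2)$.

Put $s=\sin\pi\nd{n\alpha}$. For $z=e(n\alpha)$ we have $1/g(z)=(n+1)\bar z-n$. This number has real part $1-2(n+1)s^2$ and squared modulus $1+4n(n+1)s^2$. The probability of measuring $1$ is therefore
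\[
\mathbb E\sin^2(\pi Tn\alpha)=\frac{1-\operatorname{Re}g(z)}2=\frac{(n+1)(2n+1)s^2}{1+4n(n+1)s^2}.
\]
The last expression increases with $\nd{n\alpha}$. When $\nd{n\alpha}$ is replaced by $\gamma/n$, it tends to
\[
h(\gamma)=\frac{2\pi^2\gamma^2}{1+4\pi^2\gamma^2},
\]
which is strictly increasing for $\gamma\ge0$. Hence the probability is at most $h(\gamma_1)+o(1)$ on $L$, and at least $h(\gamma_2)-o(1)$ outside $L$. The automaton performs a fixed number of independent trials, and accepts if the frequency of ones is below $(h(\gamma_1)+h(\gamma_2))/2$. By Chebyshev's inequality, enough trials make the error at most $\epsilon$ for all large $n$.
\end{proof}

The answer to the unary problem follows by choosing $\alpha$.

\begin{theorem}\label{thm:fib}
For every $\epsilon>0$, the following unary languages are recognized with error $\epsilon$, in expected time $O(n^2)$, by 2QCFAs with two qubits:
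\begin{itemize}
\item[a)] the set of Fibonacci numbers, which is not regular;
\item[b)] for each $A\subset\N$, a nonregular language which is Turing equivalent to $A$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Let $\varphi=(1+\sqrt5)/2$, and let $m$ be the integer nearest to $n\varphi$. Then
\begin{equation}\label{eq:norm}
|m^2-mn-n^2|=|m-n\varphi|\,|m-n\varphi+n\sqrt5|=\nd{n\varphi}\,(n\sqrt5+O(1)).
\end{equation}
The left-hand side is a positive integer. It is classical that the positive solutions of $m^2-mn-n^2=\pm1$ are the pairs $(F_{k+1},F_k)$ of consecutive Fibonacci numbers. Moreover $|F_{k+1}-F_k\varphi|=\varphi^{-k}$, so $F_{k+1}$ is the integer nearest to $F_k\varphi$ for $k\ge2$. Thus \eqref{eq:norm} equals $1$ at the Fibonacci numbers and is at least $2$ elsewhere. Since $1/\sqrt5<1/2$ and $2/\sqrt5>4/5$, Proposition~\ref{pro:test} applies with $\alpha=\varphi$, $\gamma_1=1/2$ and $\gamma_2=4/5$. An infinite set of density zero is not regular.

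b) Let $\alpha=[0;c_1,c_2,\dots]$, where $c_k=4$ for $k\in A$ and $c_k=3$ otherwise. Let $p_k/q_k$ be its convergents, and put $L=\{q_k:k\ge0\}$. This is an infinite set of density zero. The relation $q_{k+1}=c_{k+1}q_k+q_{k-1}$ shows that $L$ and $A$ are computable from each other. The standard estimate for convergents gives
\[
\frac16\le\frac1{c_{k+1}+2}<q_k|q_k\alpha-p_k|<\frac1{c_{k+1}}\le\frac13,
\]
so $n\nd{n\alpha}<1/3$ on $L$. Suppose now that $n\nd{n\alpha}<1/2$, and let $m$ be the integer nearest to $n\alpha$. Legendre's criterion \cite[Thm.~184]{HW} shows that $(m,n)=j(p_k,q_k)$ for some $j\in\N$ and some $k$. Then $n\nd{n\alpha}=j^2q_k|q_k\alpha-p_k|>j^2/6$, which forces $j=1$, that is, $n\in L$. We conclude by Proposition~\ref{pro:test} with $\gamma_1=1/3$ and $\gamma_2=1/2$.
\end{proof}

\begin{example}
The rotation by $\sqrt2\,\pi$ used in \cite{AW} already gives a nonregular language. If $m$ is the integer nearest to $n\sqrt2$, then $|m^2-2n^2|=\nd{n\sqrt2}\,(2\sqrt2\,n+O(1))$. Hence Proposition~\ref{pro:test}, with $\gamma_1=2/5$ and $\gamma_2=3/5$, applies to the set of $n$ for which $2n^2+1$ or $2n^2-1$ is a square. These are the Pell numbers $1,2,5,12,29,\dots$ \hfill$\Diamond$
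\end{example}

\begin{remark}\label{rem:alg}
The amplitudes used for the Fibonacci and Pell numbers are computable, but those of the rotation are transcendental. For algebraic amplitudes the question meets a Diophantine obstacle. The rotation by $\pi\alpha=\arctan(4/3)$ has rational entries, and $\alpha$ is irrational. If the set of limit points of $n\nd{n\alpha}$ is not an interval, Proposition~\ref{pro:test} gives an infinite language of density zero. A proof that algebraic amplitudes yield only regular unary languages would therefore show that this set is an interval. We are not aware of any result of this kind.
\end{remark}

\section{Rigidity of unary languages}\label{sec:rigid}

The languages of Section~\ref{sec:nonreg} consist of integers $n$ for which $n\alpha$ is very close to an integer. We will see that every departure from regularity has a similar origin. First we consider a single residue class. A limit along a finite set is understood to hold vacuously.

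\begin{lemma}\label{lem:class}
Let $y$ be an $\R^2$-valued sequence of frequency $\theta$ which separates $L$ at all large $n$ in a residue class $C$. Then there is a nonzero trigonometric polynomial $W\ge0$ such that $W(n\theta)\to0$ either along $C\cap L$ or along $C\setminus L$.
\end{lemma}

\begin{proof}
Taking real parts, we may assume that the $Y_{\rho,m}$ in \eqref{eq:freq} are $\R^2$-valued. Let $(\rho,m)$ be lexicographically maximal such that $Y:=Y_{\rho,m}\ne0$. Then
\begin{equation}\label{eq:lead}
\rho^{-n}n^{-m}y(n)=Y(n\theta)+o(1).
\end{equation}
By (F3), every point of $\T^d$ is a limit of $n\theta$ along a subsequence of $C$. Hence $Y(\T^d)\subset K_0\cup K_1$.

We claim that $Y(\T^d)$ lies in only one of the cones. Otherwise there are $t_0,t_1\in\R^d$ with $Y(t_0)\in K_0\setminus\{0\}$ and $Y(t_1)\in K_1\setminus\{0\}$. On the segment joining them, $Y$ is real analytic and not identically zero. After cancelling the finitely many common zeros of its two components, it defines a continuous path in the real projective line. This path lies in the union of the two disjoint closed arcs defined by $K_0$ and $K_1$, and meets both, which is impossible.

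Thus $Y(\T^d)\subset K_i$ for some $i\in\{0,1\}$. Let $n\to\infty$ along the elements of $C$ with $y(n)\in K_{1-i}$. By \eqref{eq:lead}, every limit point of $Y(n\theta)$ lies in $K_0\cap K_1=\{0\}$. We can therefore take $W=|Y|^2$.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $L\subset\N$ is recognizable, there are a periodic set $R$, a frequency vector $\theta\in\R^d$ and a nonzero trigonometric polynomial $W\ge0$ on $\T^d$ such that
\[
W(n\theta)\longrightarrow0\qquad\text{as } n\to\infty \text{ in } L\,\triangle\,R.
\]
\end{theorem}

\begin{proof}
Take a separating sequence from Theorem~\ref{thm:char}, and choose $(q,\theta)$ adapted to the phases of its roots. By (F1), Lemma~\ref{lem:class} applies to each residue class modulo $q$. Let $R$ be the union of the classes for which the second alternative of the lemma holds, and let $W$ be the product of the $q$ trigonometric polynomials. Along $L\triangle R$ the factor of the class of $n$ tends to zero, while the other factors are bounded.
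\end{proof}

\begin{cor}\label{cor:density}
\mbox{}
\begin{itemize}
\item[(i)] Every recognizable set differs from a periodic set by a set of density zero. In particular, it has a density, which is rational.
\item[(ii)] The set of primes is not recognizable. Neither is the set of positive values on $\N$ of an integer polynomial of degree at least $2$ with positive leading coefficient.
\end{itemize}
\end{cor}

\begin{proof}
The zero set of $W$ has Haar measure zero, so the measure of the closed set $\{W\le\eta\}$ tends to $0$ with $\eta$. By (F3), this measure bounds the upper density of $L\triangle R$. This proves (i).

The sets in (ii) have density zero. If one of them were recognizable, (i) would force $R=\emptyset$, and $W(n\theta)$ would tend to $0$ along the set. By (F3), however, its averages along the set tend to $\int W>0$.
\end{proof}

\subsection{Powers of an integer}\label{ssec:powers}

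Theorem~\ref{thm:rigid} alone does not exclude the powers of two. If the binary digits $1$ of $\theta_1$ and $\theta_2$ occupy different positions, with gaps between these positions tending to infinity, then
\begin{equation}\label{eq:turns}
(e(2^i\theta_1)-1)\,(e(2^i\theta_2)-1)\longrightarrow0.
\end{equation}
We get around such frequencies by rescaling the input and passing to a limit.

\begin{theorem}\label{thm:powers}
For every integer $\ell\ge2$, the set $L=\{\ell^i:i\ge0\}$ is not recognizable.
\end{theorem}

\begin{proof}
Suppose that $x$ separates $L$ at every $n$ and is annihilated by $\prod_{i=1}^\nu(S-\rho_i\zeta_i)$, where $\rho_i\ge0$ and $|\zeta_i|=1$. Let $\tau$ be the map which raises each coordinate of a $\nu$-tuple of unimodular numbers to the power $\ell$. The limit points of $\tau^m(\zeta)$ form a nonempty compact set which $\tau$ maps into itself. Inside it choose a minimal set $\Omega$ with these properties, and fix $\xi\in\Omega$. By minimality, every point of $\Omega$ is a limit point of $\tau^i(\xi)$.

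Choose $m_j$ such that $\tau^{m_j}(\zeta)\to\xi$, and put $x_j(n)=x(\ell^{m_j}n)$. Since $\ell^{m_j}n\in L$ iff $n\in L$, each $x_j$ separates $L$ at every $n$. It is annihilated by a polynomial of degree $\nu$ whose roots have the phases $\tau^{m_j}(\zeta)$. Let $(q,\theta)$ be adapted to $\xi$. As the cones are closed, Lemma~\ref{lem:limit} gives, on each residue class $C$ modulo $q$, a sequence of frequency $\theta$ which separates $L$ at all large $n\in C$.

Apply Lemma~\ref{lem:class} to these sequences. The convergence cannot hold along $C\setminus L$, because $L$ has density zero and the mean over $C$ of a nonzero trigonometric polynomial $W\ge0$ at the points $n\theta$ is positive. Multiplying over the classes, we obtain a nonzero trigonometric polynomial $W$ such that $W(\ell^i\theta)\to0$.

Each coordinate $e(\theta_k)$ is a monomial in $\xi_1^{\pm1},\dots,\xi_\nu^{\pm1}$. Hence $W(n\theta)=\Psi(\xi_1^n,\dots,\xi_\nu^n)$ for a continuous function $\Psi$, and $\Psi(\tau^i(\xi))\to0$. It follows that $\Psi$ vanishes on $\Omega$. Since $\tau^i(\xi)\in\Omega$, we get $W(\ell^i\theta)=0$ for every $i$. But $n\mapsto W(n\theta)$ has frequency $\theta$ and, by (F3), is not identically zero. This contradicts (F2).
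\end{proof}

\section{A language of Ambainis and Watrous}\label{sec:power}

The phenomenon \eqref{eq:turns} becomes useful when the exponent is also part of the input. The idea is to choose two frequencies which, on suitable integers $m$, produce amplitudes close to multiples of $m/Q$ and $m/Q^2$. Together they determine $m$, without any damping along a block of length $m$. One pair of frequencies works only on certain ranges of $m$, so two pairs will take turns.

For $\kappa\in\{0,1\}$ define
\[
Q_j=2^{16^{2j+\kappa}},\qquad\theta=\sum_{j\ge1}Q_j^{-1},\qquad\theta'=\sum_{j\ge1}Q_j^{-2},\qquad
w=e(m\theta)-1,\qquad w'=e(m\theta')-1.
\]
Note that $Q_{j+1}=Q_j^{256}$. We call $m$ {\bf good} if, for some $j$, we have $Q_j^2\mid m$ and $Q:=Q_{j+1}\ge m^4$.

\begin{lemma}\label{lem:good}
The following statements hold for large $m$, with absolute implied constants.
\begin{itemize}
\item[(i)] If $m$ is good, then $w=2\pi i\,mQ^{-1}(1+O(m^{-3}))$ and $w'=2\pi i\,mQ^{-2}(1+O(m^{-3}))$. In particular, $w^2/w'=2\pi i\,m+O(m^{-2})$.
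\item[(ii)] If $|w|\le m^{-4}$ and $|w'|\le m^{-4}$, then $m$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Modulo $1$, we have $m\theta=mQ^{-1}(1+O(Q^{-1}))$ and $m\theta'=mQ^{-2}(1+O(Q^{-1}))$. Both are $O(m^{-3})$, so it suffices to use $e(x)-1=2\pi ix(1+O(x))$.

(ii) Choose $j$ with $Q_j\le m<Q:=Q_{j+1}$, and recall that $|e(x)-1|\ge4\nd{x}$. The number $\theta$ is within $2Q^{-256}$ of a fraction with odd numerator and denominator $Q$. As $0<m<Q$, we obtain $\nd{m\theta}\ge1/(2Q)$. Hence $|w|\le m^{-4}$ implies $Q\ge m^4$. Similarly, $\theta'$ is within $2Q^{-2}$ of a fraction with odd numerator and denominator $Q_j^2$. If $Q_j^2\nmid m$, then
\[
\nd{m\theta'}\ge Q_j^{-2}-2mQ^{-2}\ge m^{-2}-2m^{-7},
\]
which contradicts $|w'|\le m^{-4}$.
\end{proof}

\begin{theorem}\label{thm:power}
For every $\epsilon>0$, a 2QCFA with computable amplitudes recognizes $\{a^nb^{2^n}:n\in\N\}$ with two-sided error $\epsilon$ in polynomial expected time.
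\end{theorem}

\begin{proof}
The classical states check that the input is $a^nb^m$ with $n,m\ge1$, and decide the cases in which $n$ is below a constant. Put $X=2^n$. The automaton then works in two stages.

\smallskip
\noindent{\bf Approximate comparison.} A random walk across the block $b^m$ gives a coin with success probability $1/(m+1)$. A sweep over $a^n$ gives a coin with success probability $1/X$. Toss both until exactly one succeeds. This takes at most $2(m+1)$ rounds in expectation, and the first coin wins with probability $(X-1)/(X-1+m)$. This probability is $1/2+o(1)$ if $m=X$, at least $2/3-o(1)$ if $m<X/2$, and at most $1/3$ if $m>2X$. A fixed number of repetitions therefore rejects the inputs with $m\notin[X/2,2X]$ and retains those with $m=X$, with error at most $\epsilon/2$.

\smallskip
\noindent{\bf Exact comparison.} For each $\kappa\in\{0,1\}$ the automaton runs a test, and it accepts if at least one of the two tests does. Define
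\[
u=\frac{w'}{X},\qquad v=\big(w^2-2\pi i\,Xw',\ X^4ww',\ X^4w'^2\big).
\]
The entries of $X^{-4}(u,v)$ are fixed linear combinations of the numbers $2^{-kn}e(m(h\theta+h'\theta'))$ with $0\le k\le5$ and $0\le h,h'\le2$. Hence $X^{-4}(u,v)^T=YU^m\Delta^n\xi$, where $\Delta$ is a diagonal contraction, $U$ is a diagonal unitary, $Y$ is a fixed matrix and $\xi$ is a unit vector. As in the proof of Theorem~\ref{thm:char}, one sweep can be made to accept with probability $cX^{-8}|u|^2$ and to reject with probability $cX^{-8}|v|^2$, where $c>0$ is a constant. No factor depending on $m$ appears, because $U$ is unitary. After each inconclusive sweep the test performs $521$ random walks across $b^m$, and rejects if all of them succeed. Otherwise it sweeps again. On every input, the expected time is thus $O((n+m)(m+1)^{521})$.

Suppose that $X/2\le m\le2X$ and $m\ne X$. If $|w|$ or $|w'|$ exceeds $m^{-4}$, then the second or the third entry of $v$ has modulus at least $X|u|/16$. Otherwise $m$ is good by Lemma~\ref{lem:good}.(ii). Part (i) then shows that the first entry has modulus $|w'|\,|2\pi i(m-X)+O(m^{-2})|\ge X|u|$. In both cases the test accepts with probability $O(X^{-2})$.

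Suppose now that $m=X$. Choose $l$ with $2\cdot16^l\le n\le2\cdot16^{l+1}$, and write $l=2j+\kappa$. For this $\kappa$ we have
\[
Q_j^2\mid m,\qquad X^7\le Q=Q_{j+1}\le X^{128},
\]
so $m$ is good. Lemma~\ref{lem:good}.(i) gives $|v|=O(|u|/X)$ and $|u|\ge Q^{-2}\ge X^{-256}$. Each sweep accepts with probability at least $cX^{-520}$. The probability of rejecting in the same round, by the sweep or by the walks, is smaller by a factor $O(1/X)$. Hence this test accepts with probability $1-O(1/X)$.

For large $n$, the total error is at most $\epsilon$.
\end{proof}

\begin{remark}
The error in Theorem~\ref{thm:power} is two-sided, whereas the algorithms of \cite{AW} never reject a member of the language. We do not know whether polynomial time is possible under this stronger requirement. For unary languages the distinction is essential, as Corollary~\ref{cor:onesided} and Theorem~\ref{thm:fib} show.
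\end{remark}

\end{document}
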